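\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\rt}{{\triangleright}}
\newcommand{\lt}{{\triangleleft}}
\newcommand{\oI}{\mathsf I}
\newcommand{\oL}{\mathsf L}
\newcommand{\oR}{\mathsf R}
\newcommand{\oS}{\mathsf S}
\newcommand{\oT}{\mathsf T}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\sg}{sg}

\begin{document}

\title[Translation-Invariant Anomalous Lieb-Robinson Bounds]
{On Anomalous Lieb-Robinson Bounds for Translation-Invariant Spin Chains}
\author{Claude}
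\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that sub-ballistic light cones in quantum spin chains require neither disorder nor any other inhomogeneity. For every $\alpha_0\in(0,1)$, we construct a translation-invariant nearest-neighbor Hamiltonian that obeys a Lieb-Robinson bound with decay in $|x|-v|t|^\alpha$ if and only if $\alpha\ge\alpha_0$. We also give a translation-invariant chain whose light cone is exactly logarithmic. The bounds are in operator norm and so apply to all states. As in the work of Damanik, Lemm, Lukic and Yessen on the Fibonacci XY chain, we control commutators through a self-similar one-body operator at complex energies. Here that operator is generated by the dynamics, by means of a reversible Turing machine that simulates itself.

As a by-product, we prove that it is undecidable whether a translation-invariant chain has a linear light cone.
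\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Lieb-Robinson (LR) bound \cite{LR} confines the spreading of observables in a short-range spin system to a light cone $|x|\le v|t|$. In some systems the true cone is narrower. Damanik, Lemm, Lukic and Yessen \cite{DLLY} introduced \emph{anomalous} LR bounds, whose cone is $|x|\le v|t|^\alpha$ with $0<\alpha<1$, in their study of the XY chain in a Fibonacci field. Other forms of slow propagation have been proved for XY chains in random fields \cite{BO,HSS,GL}, for chains with random weak links \cite{BEGG}, and for the random XXZ chain in fixed energy intervals \cite{EK}. See \cite{Sun} for recent work on quasi-periodic chains.

In all of these models, the slowdown comes from couplings that vary in space. Whether a translation-invariant Hamiltonian can slow itself down has been much debated in connection with many-body localization \cite{DH,Yao,Smith}. We consider the form of this question that allows no exceptional states: \emph{can a translation-invariant, finite-range spin chain have a light cone, in operator norm, that is unbounded but sub-linear? If so, which exponents occur?}

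We prove that it can, that every exponent in $(0,1)$ occurs, and that the logarithmic cone associated with many-body localization \cite{KCA} occurs too. We know of no earlier translation-invariant Hamiltonian chain with a proven light cone strictly between bounded and linear.

\section{Main Results}

\subsection{Translation-Invariant Chains}
An \emph{interaction} is a Hermitian matrix $h$ on $\mathbb C^d\otimes\mathbb C^d$. On $(\mathbb C^d)^{\otimes n}$ it defines
\[
H_n=\sum_{j=1}^{n-1}h_{j,j+1},\qquad \tau^n_t(A)=e^{itH_n}Ae^{-itH_n}.
\]
Let $\cA_I$ denote the observables supported in $I$. For an integer $r\ge1$ and $t\ge0$, set
\[
\cC(r,t)=\sup\|[\tau_s^n(A),B]\|,
\]
where the supremum runs over all $n$ and $j$, all $|s|\le t$, and all $A\in\cA_{[1,j]}$, $B\in\cA_{[j+r,n]}$ of norm at most one. This function is nonincreasing in $r$, nondecreasing in $t$, and at most $2$.

\medskip
\noindent\textbf{Convention.} The letters $c,C$ denote positive constants that depend only on the model and may change at each appearance. Numbered constants are fixed.

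\subsection{Anomalous Lieb-Robinson Bounds}

\begin{defn}
Let $\alpha>0$. The chain satisfies $LR(\alpha)$ if, for some $C_0,\mu>0$ and $v\ge0$,
\[
\cC(r,t)\le C_0e^{-\mu(r-vt^\alpha)}\qquad\text{for all } r\ge1,\ t>0.
\]
The \emph{radius of the light cone} at level $\delta>0$ is $\rho_\delta(t)=\sup\{r:\cC(r,t)\ge\delta\}$.
\end{defn}

\begin{rmk}
The property $LR(\alpha)$ is taken from \cite{DLLY}, where $A$ acts on a single site. Our lower bounds use single-site $A$ and $B$, so our results hold under either convention.
\end{rmk}

\begin{thm}[First main result]\label{thm:first}
Let $q\ge2$ be an integer, let $m\ge8q$ be a power of $3$, and let $\lambda\ge3$. Put
\[
\kappa=\frac{\log q}{\log m},\qquad a=\frac{\log3}{\log\lambda},\qquad
\alpha_*=\frac{\kappa a}{1-\kappa+\kappa a}.
\]
There is an interaction, with $d=(5m-7)(5m-5)$, that has the following properties.
\begin{enumerate}
\item[(i)] $LR(\alpha)$ holds if and only if $\alpha\ge\alpha_*$.
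\item[(ii)] For every sufficiently small $\delta>0$ and all large $t$,
\[
c\,t^{\kappa a}\le\rho_\delta(t)\le C\,t^{\kappa a}(\log t)^{\kappa(1-a)}.
\]
\end{enumerate}
Each of the exponents $\alpha_*$ and $\kappa a$ takes every value in $(0,1)$.
\end{thm}

\begin{rmk}
For $\lambda=3$, both exponents equal $\kappa$ and the logarithm disappears. Then $LR(\kappa)$ holds and is saturated by commutators of order one. The numbers $\kappa$ are dense in $(0,1)$. For $\lambda>3$ we have $\kappa a<\alpha_*$, because $LR(\alpha)$ also constrains the exponentially small tail ahead of the front.
\end{rmk}

\begin{thm}[Second main result]\label{thm:second}
There is an interaction with $d=18$ such that, for some $\mu>0$,
\begin{equation}\label{eq:log}
\cC(r,t)\le C\,t\,e^{-\mu r}\qquad\text{for all } r\ge1,\ t>0.
\end{equation}
Moreover, $c\log t\le\rho_\delta(t)\le C\log t$ for every $0<\delta\le1/4$ and all large $t$.
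\end{thm}

\subsection{Discussion}
One might try to make the Fibonacci XY chain translation invariant by storing the field in a second layer of frozen classical spins. This fails. Any satisfiable finite-range constraint on that layer allows a periodic configuration, periodic XY chains are ballistic \cite{DLY}, and the operator norm sees every sector. We therefore produce the aperiodic structure dynamically, in a way that works from \emph{every} initial configuration.

From \cite{DLLY}, which builds on \cite{DT07,DT08}, we take the plan of the proof. Commutators are reduced to $\ell^1$-sums of a one-body propagator. The propagator is written as a contour integral, and the resolvent is controlled by the escape of complex energies under a renormalization map. No theorem of these papers is needed as an input.

Several other ideas are borrowed. The Hamiltonian of a reversible computation goes back to Feynman \cite{Fey}, and Benioff \cite{Ben} observed that weighted computations yield tight-binding models with substitution coefficients. The division of a tape into one-head zones is standard for cellular automata \cite{KO}. The one-body operator behind Theorem~\ref{thm:first}, together with its decimation polynomial, is the $pq$-model of \cite{Tep,CT}. Self-simulation is familiar from \cite{Gacs,DRS}, although we have not seen the machine of Section~\ref{sect:machine} elsewhere.

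The closest earlier result is in discrete time. Guillon and Salo \cite{GS} used one-head machines to build reversible cellular automata whose iterates have sub-linear range. Theorem~\ref{thm:second} is a Hamiltonian counterpart and uses the same SMART machine of Cassaigne, Ollinger and Torres-Avil\'es \cite{COT}. There are only countably many machines or automata, so they alone cannot give all exponents. The continuum in Theorem~\ref{thm:first} comes from quantum interference.

\subsection{Undecidability of Ballistic Propagation}
The proof of Theorem~\ref{thm:second} also leads to a dynamical analogue of the undecidability of the spectral gap \cite{CPW}. For related results on machines and automata, see \cite{Hoo,KO,COT,GS}.

\begin{thm}\label{thm:undec}
Consider interactions with rational entries and arbitrary $d$ that are promised to satisfy one of the following:
\begin{enumerate}
\item[(a)] $\rho_{1/6}(t)\ge ct$ for some $c>0$ and all large $t$;
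\item[(b)] the bound \eqref{eq:log} holds for some $C,\mu>0$.
\end{enumerate}
No algorithm decides which alternative holds.
\end{thm}

\section{The Relation to One-Body Dynamics}

\subsection{The Spin Chain of a Reversible Machine}
A \emph{machine} has a finite set $\Sigma$ of symbols, a finite set $Q$ of states, a weight function $\omega:Q\to(0,1)$, and a set of rules. A \emph{letter} is an element of $\Sigma\times(Q\cup\{\rt,\lt\})$, and its second entry is its \emph{tag}. A \emph{configuration} is a string of letters, on $\Z$ or on an interval, whose tags read
\[
\cdots\rt\ \rt\ u\ \lt\ \lt\cdots\qquad\text{with }u\in Q.
\]
The cell tagged $u$ is the position of the \emph{head}. A \emph{rule} $\xi\to\xi'$ is a pair of configurations on two cells. A \emph{step} applies a rule to two adjacent cells.

All our machines are \emph{reversible}: at most one step leads out of each configuration on $\Z$, and at most one leads into it. A \emph{run} is a sequence of configurations joined by consecutive steps. Let $D(k)$ be the largest distance between the initial and final head positions among \emph{all} runs of at most $k$ steps.

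We use the letters as an orthonormal basis of $\mathbb C^d$, so $d=|\Sigma|(|Q|+2)$, and define
\begin{equation}\label{eq:h}
h=\sum_{\text{rules }\xi\to\xi'}\sqrt{\omega(u)(1-\omega(u'))}\,
\bigl(|\xi'\rangle\langle\xi|+|\xi\rangle\langle\xi'|\bigr),
\end{equation}
where $u,u'$ are the states appearing in $\xi,\xi'$.

A general basis vector of the chain has many heads. Call a bond a \emph{wall} unless exactly one of the following holds: its left tag is $\rt$; its right tag is $\lt$. The walls cut the chain into \emph{zones}. A zone has one of three types: all its tags are $\rt$, all are $\lt$, or it is a configuration. In a rule, the left cell never has tag $\lt$ and the right cell never has tag $\rt$. Hence every $h_{j,j+1}$ preserves the walls and the types of the zones, and it vanishes unless its bond lies inside a zone with a head.

Fixing the walls and types gives a sector that is a tensor product over zones. In it, $H_n$ is a sum of commuting operators $H_Z$, one for each zone $Z$ with a head. Each $H_Z$ is a weighted adjacency matrix of the graph whose vertices are the configurations on $Z$ and whose edges are the steps. By reversibility, the components of this graph are paths or cycles. On a path, $H_Z$ is the Jacobi matrix
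\begin{equation}\label{eq:J}
J_{k,k}=0,\qquad J_{k,k+1}=J_{k+1,k}=\sqrt{p_k(1-p_{k+1})},
\end{equation}
where $p_k$ is the weight of the state at time $k$ of the run. We attach the matrix \eqref{eq:J} to infinite runs as well. The inequality
\[
2J_{k,k+1}|\psi_k\psi_{k+1}|\le p_k|\psi_k|^2+(1-p_{k+1})|\psi_{k+1}|^2
\]
shows that $J$, $H_Z$ and $h=H_2$ have norm at most one.

\subsection{Relating Commutators to One-Body Propagators}
Let
\[
\cP(k,t)=\sup_{Z}\ \sup_{\xi}\ \sup_{|s|\le t}\ \sum_{\xi':\,\operatorname{dist}(\xi,\xi')>k}
|\langle\xi',e^{isH_Z}\xi\rangle|,
\]
where $Z$ is a finite interval, $\xi,\xi'$ are configurations on $Z$, and dist is the graph distance.

\begin{lm}\label{lm:upper}
We always have $\cC(r,t)\le4t$. If $D(k)<r-2$, then $\cC(r,t)\le8t^2\cP(k,t)$.
\end{lm}

\begin{proof}
Let $A,B,s$ be as in the definition of $\cC(r,t)$, and put $f=h_{j,j+1}$ and $g=h_{j+r-1,j+r}$. If $g$ is removed from the Hamiltonian, the evolution of $A$ commutes with $B$. Duhamel's formula therefore gives
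\[
\|[\tau_s^n(A),B]\|\le2t\sup_{|s'|\le t}\|[g,\tau^n_{s'}(A)]\|
=2t\sup_{|s'|\le t}\|[\tau^n_{s'}(g),A]\|.
\]
This proves the first claim. For $r>2$, the same argument with $f$ removed gives
\[
\|[\tau_s^n(A),B]\|\le4t^2\sup_{|s'|\le t}\|[\tau^n_{s'}(g),f]\|.
\]
Unlike $A$ and $B$, the operators $f$ and $g$ preserve the sectors. In a given sector, the last commutator vanishes unless both bonds lie in one zone $Z$ with a head. In that case its norm is at most $2\|\one_Xe^{is'H_Z}\one_Y\|$, where $X$ and $Y$ are the sets of configurations with the head in $\{j,j+1\}$ and in $\{j+r-1,j+r\}$, respectively. Since $D(k)<r-2$, we have $\operatorname{dist}(X,Y)>k$. The Schur test finishes the proof.
\end{proof}

\begin{lm}\label{lm:lower}
Let $J$ belong to a two-sided infinite run of distinct configurations. Let $X,Y$ be finite sets of times such that the head is strictly left of $j$ at times in $X$ and strictly right of $j+r$ at times in $Y$. Then
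\[
\|\one_Ye^{-itJ}\one_X\|\le3\,\cC(r,t)\qquad(t\ge0).
\]
\end{lm}

\begin{proof}
Let the chain be a large interval $Z$. Restrict $H_Z$ to the path formed by the maximal part of the run around time $0$ whose steps lie in $Z$. Let $A$ project onto the tag $\lt$ at site $j$, and let $B$ project onto the tag $\rt$ at site $j+r$. Both are diagonal, and $BA=0$ on this path.

On the path, put $\theta(s)=\|Be^{-isH_Z}A\|=\|B\tau_{-s}(A)\|$. Two projections $E,F$ with $\|EF\|=\theta$ satisfy $\|[E,F]\|\ge\theta\sqrt{1-\theta^2}$, as one sees by applying $[E,F]$ to a top eigenvector of $FEF$. Since $\theta(0)=0$, there is an $s\le t$ with $\theta(s)=\theta(t)/2\le1/2$. Hence
\[
\cC(r,t)\ge\tfrac{\sqrt3}{4}\,\theta(t)\ge\tfrac13\|\one_Ye^{-itH_Z}\one_X\|.
\]
As $Z\uparrow\Z$, the restricted operators converge strongly to $J$.
\end{proof}

\section{Proof of the Second Main Result}\label{sect:second}

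We treat Theorem~\ref{thm:second} first, because it only needs constant weights.

\begin{lm}\label{lm:log}
If $\omega\equiv1/2$ and $D(k)\le C\log(k+2)$, then \eqref{eq:log} holds.
\end{lm}

\begin{proof}
The matrix $H_Z$ has nonnegative entries and row sums at most one. Thus $\cP(k,t)\le\sum_{l>k}t^l/l!\le e^{et-k}$. For small $\mu$ and all large $r$, Lemma~\ref{lm:upper} applies with $k=\lceil e^{\mu r}\rceil$. If $t\le e^{\mu r}/6$, it gives
\[
\cC(r,t)\le8t^2\exp(-e^{\mu r}/2)\le Cte^{-\mu r}.
\]
For larger $t$ use $\cC\le2$, and for bounded $r$ use $\cC\le4t$.
\end{proof}

We use the following form of the SMART machine \cite{COT}. The symbols are $0$ (\emph{blank}) and $1,2$ (\emph{marks}). A state consists of a type, $\bullet$ or $\circ$, and a direction. In one step, the head changes its type and the symbol under it, possibly turns around, and then advances one cell:
\[
\begin{array}{c|cccccc}
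\text{old type and symbol}&\bullet0&\bullet1&\bullet2&\circ0&\circ1&\circ2\\\hline
\text{new type and symbol}&\bullet1&\circ1&\circ2&\bullet2&\bullet0&\circ0\\
\text{turn}&\text{yes}&\text{yes}&\text{yes}&\text{no}&\text{no}&\text{yes}
\end{array}
\]
The second row is a permutation of the first, so the step map is a bijection on configurations on $\Z$. The next two lemmas are known in substance \cite{COT,GS}. We include proofs.

Suppose that the head is at cell $1$ facing right and that cells $1,\dots,n$ are blank, where $n\ge0$. Suppose also that either the type is $\bullet$ and cell $0$ is marked, or the type is $\circ$ and cell $n+1$ is marked. We then say that an \emph{$n$-crossing} of that type begins, with \emph{domain} $[0,n+1]$. The same terms apply to translates and mirror images.

\begin{lm}\label{lm:cross}
After $k_n=(3^{n+1}-3)/2$ steps of an $n$-crossing, the head is at $n+1$ with its original state, and all symbols are restored. The only cell outside $[1,n]$ that these steps read is the required mark, and they read it only in type $\bullet$.
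\end{lm}

\begin{proof}
The case $n=0$ is trivial. By the table and induction, an $(n+1)$-crossing proceeds as follows.

\emph{Type $\bullet$.} Cross $[1,n]$ in type $\bullet$; write $1$ at $n+1$; cross back in type $\bullet$; turn at $0$; cross in type $\circ$; erase the $1$ and advance.

\emph{Type $\circ$.} Write $2$ at cell $1$; cross $[2,n+1]$ in type $\bullet$; turn at $n+2$; cross back in type $\circ$; erase the $2$ and turn; cross in type $\circ$.

In both cases $k_{n+1}=3k_n+3$, and the other claims carry over.
\end{proof}

\begin{lm}\label{lm:smart}
The SMART machine satisfies $D(k)\le C\log(k+2)$.
\end{lm}

\begin{proof}
Given a run of $k$ steps, we may mark all distant cells. A head of type $\circ$ then always begins a crossing, which extends to the next mark. A head of type $\bullet$ leaves its cell marked and turns. One step later, it therefore begins a crossing of the maximal blank stretch that was behind it.

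One or two steps after any crossing ends, another begins whose domain contains the old domain. For type $\bullet$, we have just seen this. A crossing of type $\circ$ ends on a mark, which the next step erases. If that mark was $2$, the head turns in type $\circ$ and faces the old blank stretch. If it was $1$, the head advances in type $\bullet$ with the old stretch behind it. Both cases were covered above.

So the run consists of crossings with increasing domains, separated by one or two steps. The completed ones have $n\le\log_3(k+1)$. Hence the head moves at most $\log_3(k+1)+C$ before the last, unfinished crossing. An $n$-crossing of type $\bullet$ starts with an $n'$-crossing for each $n'\le n$. One of type $\circ$ starts with a single step and an $(n-1)$-crossing of type $\bullet$. By Lemma~\ref{lm:cross}, the unfinished crossing also moves the head at most $\log_3(k+1)+C$.
\end{proof}

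\begin{proof}[Proof of Theorem~\ref{thm:second}]
Take the SMART machine with $\omega\equiv1/2$, so $d=3\cdot6$. Lemmas~\ref{lm:log} and~\ref{lm:smart} give \eqref{eq:log} and the upper bound on $\rho_\delta$.

For the lower bound, let $\xi$ have a single mark at $0$ and a head of type $\bullet$ at $1$, facing right. Its run is two-sided infinite. By Lemma~\ref{lm:cross} it never repeats, and cell $n+1$ is marked at all times in $(k_n,3k_n]$. The matrix $J$ is multiplication by $\cos\vartheta$ in Fourier space. In the state $e^{-itJ}\delta_0$, the position divided by $t$ thus converges in law to $\sin\vartheta$ with $\vartheta$ uniform. In particular,
\begin{equation}\label{eq:free}
\|\one_{(t/2,\,3t/2]}\,e^{-itJ}\delta_0\|^2\longrightarrow\tfrac13 .
\end{equation}
Let $t=2k_n$ and let $B$ project onto the marks at site $n+1$. Then $\langle\xi,\tau_t(B)\xi\rangle\ge1/4$ if $n$ is large and the chain is long enough. Let $A$ be the unitary at site $1$ that exchanges the state of $\xi$ with the tag $\lt$. The vector $A\xi$ has no head, so it is stationary and $\langle A\xi,\tau_t(B)A\xi\rangle=0$. Therefore $\|[\tau_t(B),A]\|\ge1/4$, and $\cC(n,3^{n+1})\ge1/4$ for all large $n$.
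\end{proof}

\section{Proof of the First Main Result}

\subsection{A Machine that Simulates Itself}\label{sect:machine}
Fix $q$ and $m=3^\ell\ge8q$. We build a machine that uses $m$ steps to perform one of its own steps on a tape dilated by the factor $q$.

There are five operations. The operation $\oI$ does nothing, $\oL$ and $\oR$ move the head one cell left and right, and $\oS$ swaps the symbol under the head with its right neighbor. The fifth operation $\oT$ is defined below. Words are executed from left to right. The word
\[
E_n=(\oS\oR)^{n-1}\oS(\oL\oS)^{n-1}
\]
exchanges the symbols at offsets $0$ and $n$ from the head and has no other effect. Let $W_\oI$ be the empty word, and put
\begin{gather*}
W_\oR=E_q\oR^q,\qquad W_\oL=\oL^qE_q,\qquad W_\oS=\oR E_q\oL,\\
W_\oT=\oR\oR E_{q-1}\oL\,\oT\,\oR E_{q-1}\oL\oL .
\end{gather*}
These words have length at most $8q-7$. Append copies of $\oI$ to give each of them length $m-2$.

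The $5m-7$ states are
\[
(0,\pm),\qquad (i,o)\quad\bigl(1\le i\le m-2,\ o\in\{\oI,\oL,\oR,\oS,\oT\}\bigr),\qquad (m-1).
\]
We call the first entry the \emph{phase}. The symbols are the states: $\Sigma=Q$.

Each state has an operation and a sign. We set $\op(0,\pm)=\oI$ and $\op(m-1)=\oT$, and $\op(i,o)$ is the $i$-th entry of $W_o$. We set $\sg(0,\pm)=\pm$. A state of phase $i\ne0$ has sign $\chi(i)$, where $\chi(i)$ is $+$ or $-$ according as the last nonzero ternary digit of $i$ is $1$ or $2$. Let $p\in(0,1/2]$ solve
\[
p(1-p)=\frac1{\lambda+1}.
\]
States of sign $+$ have weight $p$, and states of sign $-$ have weight $1-p$.

For each symbol $x$, define a partial injection $N_x$ of $Q$ by
\begin{align*}
(0,\sg x)&\mapsto(1,\op x), & (i,o)&\mapsto(i+1,o)\quad(1\le i\le m-3),\\
(m-2,\op x)&\mapsto(m-1), & (m-1)&\mapsto(0,\sg x).
\end{align*}
With the head at $j$, the operation $\oT$ replaces the symbol $x_j$ by $N_{x_{j+1}}(x_j)$. This is not circular, since $N_x$ uses only the names of the operations.

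\emph{A step in state $u$ performs $\op u$ and then replaces $u$ by $N_x(u)$, where $x$ is the symbol now under the head.} If either part is undefined, there is no step. The step is a rule on the cells $j-1,j$ if $\op u=\oL$, and on $j,j+1$ otherwise. The machine is reversible: from the result we read $x$, recover $u$, and undo $\op u$.

Call a configuration with head at $j$ \emph{ready} if its state is $(0,\sg x_j)$. If moreover $j\in q\Z$, its \emph{projection} is the configuration with head at $j/q$, state $x_j$, and symbols $(x_{1+qi})_{i\in\Z}$. Every configuration is a projection, and projection preserves the sign of the state.

\begin{lm}\label{lm:sim}
Let $\xi$ be ready, with head in $q\Z$. The machine can make $m$ steps from $\xi$ if and only if it can make one step from the projection of $\xi$. In that case, the configuration reached after $m$ steps is ready and projects to the result of that one step.
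\end{lm}

\begin{proof}
Let $u$ be the symbol under the head. The first step produces the state $(1,\op u)$, and the next $m-2$ steps execute $W_{\op u}$. The words $W_\oR,W_\oL$ move the head and the symbol $u$ by $\pm q$ and restore all cells in $1+q\Z$. The words $W_\oS,W_\oT$ apply $\oS,\oT$ to the pair of cells at offsets $1$ and $1+q$. So $W_{\op u}$ performs $\op u$ on the projected tape, and it fails exactly when that operation fails. It leaves the head on the symbol $u$, so the transition to $(m-1)$ is allowed.

The last step performs $\oT$. This replaces $u$ by $N_y(u)$, where $y$ is the symbol under the projected head, and it fails exactly when $N_y(u)$ is undefined. The new state is $(0,\sg N_y(u))$.
\end{proof}

For a sequence $\sigma$ of signs, define its \emph{refinement} $\cR\sigma$ by
\[
(\cR\sigma)_{3k}=\sigma_k,\qquad(\cR\sigma)_{3k+1}=+,\qquad(\cR\sigma)_{3k+2}=-.
\]
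An \emph{$n$-block} of a run is a time interval $[k,k+3^n]$ in which the sign at time $k+i$ is $\chi(i)$ for $0<i<3^n$.

\begin{lm}\label{lm:runs}
The machine has the following properties.
\begin{enumerate}
\item[(i)] $D(k)\le3mk^\kappa$, and no run visits a configuration twice.
\item[(ii)] Every run of $k\ge1$ steps contains an $n$-block with $3^n\ge k/(4m)$.
\item[(iii)] For each $i\ge0$, there is a two-sided infinite run with signs of the form $\cR^{\ell i}\sigma$ whose head is at $0$ at time $0$ and at $q^i$ at time $m^i$.
\end{enumerate}
\end{lm}

\begin{proof}
By Lemma~\ref{lm:sim}, every finite run has a \emph{lift}. In the lift, times are multiplied by $m$, head positions are multiplied by $q$, and the signs are refined $\ell$ times. Conversely, each step raises the phase by one modulo $m$, and a configuration of phase $0$ that has a successor or a predecessor is ready. So any run of at least $m$ steps is a translate of a lift, once fewer than $m$ steps are deleted from each end.

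(i) It follows that $D(k)\le2m+qD(\lfloor k/m\rfloor)$. For $m^i\le k<m^{i+1}$, iteration gives $D(k)\le2mq^i+q^iD(m)\le3mk^\kappa$. A shortest closed run would have length divisible by $m$ and would project to a shorter closed run.

(ii) A run of $k$ steps projects to one of $k'\ge k/m-2$ steps, so $k'+3\ge(k+3)/m$. Let $i$ be maximal with $4m^i\le k+3$. At least one step survives $i$ projections. It corresponds to an $\ell i$-block of the original run, and $m^i\ge k/(4m)$.

(iii) The step from the state $(2,\oR)$ is always allowed and moves the head to the right. The lift of a right move contains a right move that is neither its first nor its last step. Repeated lifting thus gives runs with a right move preceded and followed by arbitrarily many steps. Place this move at time $0$ and cell $0$, lift $i$ more times, and take a subsequential limit.
\end{proof}

\subsection{Key Result: Two-Sided Bounds on Commutators}

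\begin{thm}[Key result]\label{thm:key}
Let $h$ be the interaction \eqref{eq:h} of this machine. There are $c_1,C_1>0$ such that, for $r,t\ge1$ and $0<\eps\le1$,
\begin{equation}\label{eq:keyup}
\cC(r,t)\le C\,t^2\eps^{-4}\exp\bigl(\eps t-c_1r^{1/\kappa}\eps^a\bigr).
\end{equation}
If moreover $r$ is a power of $q$ and $r^{1/\kappa}\eps^a\ge1$, then
\begin{equation}\label{eq:keylow}
3\,\cC(r,t)\ge\exp\bigl(-C_1r^{1/\kappa}\eps^a\bigr)-e^{-\eps t}.
\end{equation}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
(i) Take $\eps=r^{1-1/\alpha_*}$, so that $r^{1/\kappa}\eps^a=r$. If $t\ge1$ and $r\ge vt^{\alpha_*}$ with $v$ large, then $\eps t\le c_1r/2$ and $t^2\eps^{-4}\le r^C$. So \eqref{eq:keyup} gives $\cC(r,t)\le Ce^{-c_1r/4}$. For $r<vt^{\alpha_*}$ use $\cC\le2$, and for $t<1$ use $\cC(r,t)\le\cC(r,1)$. This proves $LR(\alpha)$ for all $\alpha\ge\alpha_*$.

Now suppose that $LR(\alpha)$ holds with $\alpha<\alpha_*$. For a large power $r$ of $q$, define $\eps$ and $t$ by
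\[
C_1r^{1/\kappa}\eps^a=\mu r/4,\qquad \eps t=\mu r/2.
\]
Then $\eps\le1$ because $\kappa<1$, and $t$ is a constant multiple of $r^{1/\alpha_*}$. Hence $vt^\alpha\le r/2$ for large $r$, and \eqref{eq:keylow} yields $e^{-\mu r/4}\le(3C_0+1)e^{-\mu r/2}$. This is false for large $r$.

(ii) With $\eps=t^{-1}\log t$, the right side of \eqref{eq:keyup} is $O(1/t)$ once $r^{1/\kappa}\ge8c_1^{-1}t^a(\log t)^{1-a}$. This is the upper bound. With $\eps=r^{-1/(\kappa a)}$, \eqref{eq:keylow} gives
\[
\cC\bigl(r,(C_1+1)r^{1/(\kappa a)}\bigr)\ge e^{-C_1}/6
\]
for all powers $r$ of $q$. The lower bound follows by monotonicity in $t$.

Finally, as $\lambda$ ranges over $[3,\infty)$, both $\kappa a$ and $\alpha_*$ range over $(0,\kappa]$. For $q=\lfloor m/8\rfloor$ and $m\to\infty$, we have $\kappa\to1$.
\end{proof}

\section{Proof of the Key Result}

\subsection{Strategy of Proof}
Two effects combine. By Lemma~\ref{lm:runs}, the head needs of the order of $r^{1/\kappa}$ steps to travel a distance $r$. We will show that the resolvent of $J$ at distance $\eps$ from the real axis decays at a rate of at least $c\eps^a$ per step, and that this order is attained at $i\eps$. A cubic polynomial plays the role that the Fibonacci trace map has in \cite{DLLY}. Since we must treat all runs, the upper bound uses a single long block as a barrier and assumes nothing about its surroundings.

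\subsection{Decimation}
For a sign sequence $\sigma$, let $p_k=p$ if $\sigma_k=+$ and $p_k=1-p$ otherwise. Define conductances and masses by
\[
\gamma_0=1,\qquad \frac{\gamma_k}{\gamma_{k-1}}=\frac{p_k}{1-p_k},\qquad \nu_k=\gamma_{k-1}+\gamma_k .
\]
The substitution $\psi=\nu^{1/2}f$ turns $J$ into the operator
\[
(Mf)_k=p_kf_{k+1}+(1-p_k)f_{k-1}.
\]
Suppose that $\sigma=\cR\sigma'$, and mark the objects belonging to $\sigma'$ with a prime. Then
\begin{equation}\label{eq:cond}
\gamma_{3k}=\gamma_{3k+2}=\gamma'_k,\qquad\gamma_{3k+1}=\frac p{1-p}\gamma_k',\qquad\nu_{3k}=\nu_k'.
\end{equation}
Let $z\notin[-1,1]$ and $f'_k=f_{3k}$. If $Mf=zf$ holds at $3k+1$ and $3k+2$, then
\begin{equation}\label{eq:interior}
f_{3k+1}=\frac{(1-p)(zf'_k+pf'_{k+1})}{z^2-p^2},\qquad
f_{3k+2}=\frac{(1-p)(pf'_k+zf'_{k+1})}{z^2-p^2}.
\end{equation}
If this holds on both sides of $3k$, substitution gives
\begin{equation}\label{eq:dec}
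((M-z)f)_{3k}=\beta(z)\,\bigl((M'-\Phi(z))f'\bigr)_k,
\end{equation}
where
\[
\beta(z)=\frac{p(1-p)}{z^2-p^2},\qquad\Phi(z)=(\lambda+1)z^3-\lambda z.
\]
We write $z_0=z$, $z_{j+1}=\Phi(z_j)$ and $B_n(z)=\prod_{j<n}\beta(z_j)$.

\subsection{Escape of Complex Energies}
For $0<\eps\le1$, let $\Gamma_\eps$ be the boundary of the rectangle $|\operatorname{Re}z|\le2$, $|\operatorname{Im}z|\le\eps$.

\begin{lm}\label{lm:escape}
There is an integer $n_0\ge1$ with $3^{n_0}\le C\eps^{-a}$ such that every $z\in\Gamma_\eps$ satisfies $z_j\notin[-1,1]$ for all $j$, and $|z_j|\ge\exp(3^{j-n_0})$ for $j\ge n_0$.
\end{lm}

\begin{proof}
Let $b=\sqrt{3(\lambda+1)/(4\lambda)}\in(\sqrt3/2,1]$ and $\zeta_j=bz_j$. Then
\[
\zeta_{j+1}=\frac\lambda3\,(4\zeta_j^3-3\zeta_j).
\]
For $\zeta=\cosh\eta$, put $w(\zeta)=\sinh|\operatorname{Re}\eta|$. This is the minor semi-axis of the ellipse through $\zeta$ with foci $\pm1$. It vanishes exactly on $[-1,1]$, and
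\[
|\operatorname{Im}\zeta|\le w\le|\zeta|\le\sqrt{1+w^2}.
\]
The map $\zeta\mapsto4\zeta^3-3\zeta$ triples $\eta$, so it sends $w$ to $3w+4w^3$. For $\theta\ge1$ we have $w(\theta\zeta)\ge\theta w(\zeta)$, because the dilated ellipse has semi-axes $\theta w$ and $\theta\sqrt{1+w^2}\ge\sqrt{1+\theta^2w^2}$. Thus $w_j=w(\zeta_j)$ obeys
\[
w_{j+1}\ge\lambda w_j+4w_j^3 .
\]
On all four sides of $\Gamma_\eps$ we have $w_0\ge\eps/2$. Let $n_0$ be minimal with $\lambda^{n_0}\eps\ge6$. Then $w_{n_0}\ge3$ and $3^{n_0}\le(6\lambda/\eps)^a$, and the claims follow.
\end{proof}

\subsection{The Dunford Integral and the Upper Bound}

\begin{proof}[Proof of \eqref{eq:keyup}]
Let $z\in\Gamma_\eps$. All resolvents below have norm at most $1/\eps$.

\emph{Step 1: one block.} Let $[0,L]$ be an $n$-block, with $L=3^n$ and $n\ge1$. Let $g_n$ be the $(1,L-1)$ entry of the resolvent of $J$ restricted to $[1,L-1]$. Solve $Mf=zf$ on $[1,L-1]$ with $f_0=0$ and $f_L=1$. By \eqref{eq:cond} the conductances on the block are symmetric under reflection, so $\nu_1=\nu_{L-1}$ and $f_1=-(1-p)g_n$.

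On the other hand, \eqref{eq:interior} gives $f_1=\beta(z)f'_1$. By \eqref{eq:dec}, $f'$ solves the same problem on an $(n-1)$-block at the energy $z_1$. Hence
\[
g_n=-B_n(z)/(1-p).
\]
For $j\ge n_0$ we have $|\beta(z_j)|\le1/|z_j|$. For $n>n_0$, Lemma~\ref{lm:escape} therefore gives $|g_n|\le|g_{n_0}|\exp(-3^{n-1-n_0})$. Since $|g_n|\le1/\eps$ for every $n$, we obtain
\begin{equation}\label{eq:block}
|g_n|\le C\eps^{-1}\exp(-c\,3^n\eps^a)\qquad(n\ge1).
\end{equation}

\emph{Step 2: an arbitrary finite run.} Let $G=(J-z)^{-1}$, and let $x,y$ be times with $y-x>4m$. By Lemma~\ref{lm:runs}(ii), $[x,y]$ contains an $n$-block $[k,k+L]$ with $L\ge(y-x)/(4m)>1$. Let $G^-$ be the resolvent of the restriction of $J$ to the times before $k+L$. Two applications of the resolvent identity give
\[
G(x,y)=G^-(x,k)\,J_{k,k+1}\,g_n\,J_{k+L-1,k+L}\,G(k+L,y).
\]
By \eqref{eq:block}, $|G(x,y)|\le C\eps^{-3}\exp(-c|x-y|\eps^a)$. This bound is trivial when $|x-y|\le4m$.

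\emph{Step 3: conclusion.} For $|s|\le t$, insert this into
\[
e^{isJ}=-\frac1{2\pi i}\int_{\Gamma_\eps}e^{isz}(J-z)^{-1}\,dz
\]
and sum over $y$. Since the machine has no closed runs, we get
\[
\cP(k,t)\le C\eps^{-4}\exp(\eps t-ck\eps^a).
\]
For large $r$, Lemma~\ref{lm:runs}(i) allows $k=\lfloor cr^{1/\kappa}\rfloor$ in Lemma~\ref{lm:upper}, which proves \eqref{eq:keyup}. For bounded $r$, it follows from $\cC\le2$.
\end{proof}

\subsection{The Imaginary Axis and the Lower Bound}

\begin{lm}\label{lm:res}
Fix an integer $K\ge1$. Let $J$ on $\ell^2(\Z)$ have signs $\cR^n\sigma'$. Put $L=3^n$, $X=[-L,0]$ and $Y=[KL,(K+1)L]$. If $\eps\le1$ and $L\eps^a\ge1$, then
\[
\eps\,\|\one_Y(J-i\eps)^{-1}\one_X\|\ge\exp(-C_1L\eps^a),
\]
where $C_1$ depends only on $K$ and $\lambda$.
\end{lm}

\begin{proof}
For $z=i\eps$ we have $z_j=(-1)^jiy_j$, where
\[
y_0=\eps,\qquad y_{j+1}=\lambda y_j+(\lambda+1)y_j^3 .
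\]
In particular $y_n\ge\lambda^n\eps\ge1$. Let $G=(J-z)^{-1}$ and $G'=(J'-z_n)^{-1}$, where $J'$ belongs to $\sigma'$.

\emph{Step 1: decimating the resolvent.} Let $\psi=G\delta_0$. Applying \eqref{eq:dec} $n$ times to $\nu^{-1/2}\psi$ and using $\nu_{Lk}=\nu'_k$, we find
\begin{equation}\label{eq:GG}
G(KL,0)=B_n(z)^{-1}G'(K,0).
\end{equation}
Up to sign, $G'(K,0)$ is the product of $G'(0,0)$, the entries $J'_{k-1,k}$, and the $(k,k)$ entries of the resolvents of $J'$ restricted to $[k,\infty)$, for $1\le k\le K$. We have $J'_{k-1,k}\ge p$. Each of the $K+1$ diagonal entries has imaginary part of modulus at least $y_n/(1+y_n^2)\ge1/(2y_n)$. Thus
\begin{equation}\label{eq:Gprime}
|G'(K,0)|\ge p^K(2y_n)^{-K-1}.
\end{equation}

\emph{Step 2: decimating the norm.} At an energy $\pm iy$, formula \eqref{eq:interior} gives
\[
|f_{3k+1}|^2+|f_{3k+2}|^2=\frac{(1-p)^2}{y^2+p^2}\bigl(|f_{3k}|^2+|f_{3k+3}|^2\bigr),
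\]
because the cross terms cancel. Consider the sum $\sum\gamma_k(|f_k|^2+|f_{k+1}|^2)$ over the bonds of a block. By \eqref{eq:cond}, it equals the corresponding sum after one decimation times
\[
1+\frac{1-p}{y^2+p^2}=|\beta(iy)|\,\frac{|\Phi(iy)|}{y}.
\]
Apply this $n$ times on $Y$. The original sum is at most $\|\one_Y\psi\|^2$, and the final one is at least $p|\psi_{KL}|^2$, since $\gamma'_K\ge p\nu_K'$. Hence
\[
\|\one_YG\delta_0\|^2\ge p\,|B_n(z)|\,\frac{y_n}{\eps}\,|G(KL,0)|^2 .
\]
The same lower bound holds for $\|\one_XG\delta_{KL}\|^2$. For $x\in X$ and $x'\in Y$, the Green function of a Jacobi matrix factorizes as $G(x',x)=G(x',0)G(KL,x)/G(KL,0)$. With \eqref{eq:GG} and \eqref{eq:Gprime}, this yields
\[
\eps\|\one_YG\one_X\|\ge p\,y_n|G'(K,0)|\ge(p/2)^{K+1}y_n^{-K}.
\]

\emph{Step 3: the size of $y_n$.} Let $j_0\le n$ be the first index with $y_{j_0}\ge1$. For $j<j_0$ we have $y_j\le\lambda^{j+1-j_0}$, so
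\[
1\le y_{j_0}\le\eps\lambda^{j_0}\prod_{j<j_0}(1+2y_j^2)\le C\eps\lambda^{j_0}.
\]
Thus $3^{-j_0}\le C\eps^a$. Also $y_{j_0}\le2\lambda+1$, and $y_{j+1}\le(2\lambda+1)y_j^3$ for $j\ge j_0$. It follows that $\log y_n\le C3^{n-j_0}\le CL\eps^a$. Since $L\eps^a\ge1$, the factor $(p/2)^{K+1}$ can be absorbed into the exponential.
\end{proof}

\begin{proof}[Proof of \eqref{eq:keylow}]
Fix $i_0$ with $q^{i_0}\ge6m+3$ and put $K=m^{i_0}$. For $r=q^i$, let $L=m^i=r^{1/\kappa}$, and take the run of Lemma~\ref{lm:runs}(iii) with index $i+i_0$. Let $X,Y$ be as in Lemma~\ref{lm:res}. Since $D(L)\le3mr$, the head position is at most $3mr$ during $X$ and at least $(3m+3)r$ during $Y$. So Lemma~\ref{lm:lower} applies. From
\[
(J-i\eps)^{-1}=i\int_0^\infty e^{-\eps s}e^{-isJ}\,ds
\]
we obtain $\eps\|\one_Y(J-i\eps)^{-1}\one_X\|\le3\,\cC(r,t)+e^{-\eps t}$. Lemma~\ref{lm:res} completes the proof.
\end{proof}

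\section{Proof of Undecidability}

A \emph{reversible two-counter program} has finitely many control states and two counters with values in $\{0,1,\dots\}$. Each instruction has a source state and a target state. It tests one counter for being zero, tests it for being positive, or changes it by $0$ or $\pm1$. Two instructions may share a source, or share a target, only if they are the two tests of the same counter. An instruction is thus determined by the control state and the set of vanishing counters, either before or after it is executed.

Morita \cite{Mor} showed that such programs simulate all Turing machines; see also \cite{KO}. Hence it is undecidable whether such a program, started with zero counters in a state $s_0$ that is not a target, reaches a given final state that is not a source. Attach a reversed copy of the program at the final state, and link the copy of $s_0$ back to $s_0$. The enlarged program is still reversible, and it returns to $s_0$ exactly when the original one reaches its final state. It then returns with zero counters.

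\begin{proof}[Proof of Theorem~\ref{thm:undec}]
We simulate the enlarged program by a machine in which every sweep across the tape is a SMART crossing.

\emph{Step 1: the machine.} The symbols are $0,1,2$ and two special symbols $*$ and $\#$. Counter values $n_1,n_2$ are stored as $\#\,0^{n_1}*0^{n_2}\,\#$. An instruction $\iota$ is executed in four \emph{legs}: from $*$ to the right $\#$, back to $*$, to the left $\#$, and back to $*$. The head either \emph{rests} in a control state, or it stores $\iota$, the number of the leg, and a SMART state. To \emph{start} a leg means to put the head on the cell next to the leg's origin, in the direction of the leg, facing that way, with type $\bullet$. A counter is regarded as zero if the corresponding neighbor of $*$ is $\#$. The only steps are the following.
\begin{enumerate}
\item A head resting on $*$ selects the applicable instruction and starts the first leg. In the state $s_0$, the tape around the head must read $\#*\#\,0$, and the step first rewrites this as $0\,\#*\#$.
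\item During a leg, the head makes SMART steps on the symbols $0,1,2$. If it meets the symbol of the leg's origin in type $\bullet$, facing against the leg, it treats that symbol as a mark.
\item If the head meets the symbol of the leg's destination in type $\bullet$, facing along the leg, the leg ends. After the first and third legs, the $\#$ is exchanged with the appropriate neighbor if $\iota$ changes that counter; this neighbor must be blank. After each of the first three legs, the next leg starts. After the fourth, the head rests in the target state of $\iota$, provided that $\iota$ is the instruction determined by that state and the vanishing counters.
\end{enumerate}
This machine is reversible. A resting head can only come from the end of a fourth leg, with known $\iota$. During a leg, look at the cell behind the head. If it holds $0$, $1$ or $2$, the last step was a SMART step. If it holds a special symbol, the last step was a reflection when the type is $\circ$, and the start of the leg when the type is $\bullet$. Each of these can be undone in only one way, since $\iota$ is known.

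Every step involves only cells within distance $2$ of the head. Grouping the cells in fives turns the steps into two-cell rules. With $\omega\equiv1/2$, the interaction \eqref{eq:h} is rational and can be computed from the program.

\emph{Step 2: the program returns to $s_0$.} By Lemma~\ref{lm:cross}, the machine follows the program when started from $\#*\#$ on a blank tape. After a fixed number of steps it reaches a right translate of its initial configuration. This gives a two-sided infinite run whose head position at time $k$ is $ck+O(1)$. Apply Lemma~\ref{lm:lower} with $X=\{0\}$ and $Y=(t/2,3t/2]$. By \eqref{eq:free} and $1/(3\sqrt3)>1/6$, alternative (a) holds.

\emph{Step 3: the program does not return.} Consider any run of $k$ steps. Within a leg, it is a SMART run on the tape in which the special symbols are replaced by marks. By Lemma~\ref{lm:smart}, each complete or partial leg moves the head at most $C\log(k+2)$. No leg passes a special symbol, so all legs that begin or end at a $*$ use the same one. This $*$ moves only in a step from $s_0$. After such a step the tape near the head reads $\#*\#$, so the run follows the program for as long as it continues, and it never reaches $s_0$ again. Hence the $*$ moves at most once, and $D(k)\le C\log(k+2)$. By Lemma~\ref{lm:log}, alternative (b) holds.
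\end{proof}

\section{Remark on Generic Interactions}

We end with what the construction does not show. Our interactions are engineered, and the local dimension in Theorem~\ref{thm:first} is large. The walls are local conserved quantities, and a typical basis vector is cut into short zones. The upper bounds hold in all states, but the lower bounds are realized in states with one long zone.

A general translation-invariant perturbation couples neighboring zones, and Lemma~\ref{lm:upper} then no longer applies. We make no claim of stability, and our results are consistent with the expectation \cite{DH,Yao} that generic translation-invariant systems delocalize. They do show that ballistic spreading cannot be deduced from translation invariance and unbounded spreading alone, and that no algorithmic criterion characterizes it.

\end{document}
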